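\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\def\qedf{\hfill $\Box$}

\begin{document}

\title{A short proof of the Ramsey-Tur\'an bound for 4-cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a $K_4$-free graph on $n$ vertices with independence number $\alpha n$ has at most
$n^2/8+(\alpha-\alpha^2)n^2/2$ edges, provided that $\alpha\le 10^{-8}$. The proof uses no notion of regularity or quasi-randomness.
The structure of the graph is read off from the neighborhoods of four greedily chosen vertices.
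\end{abstract}

\section{Introduction}

Ramsey-Tur\'an theory asks how many edges an $H$-free graph can have if its independent sets are small. The subject goes back to S\'os, and it is
surveyed by Simonovits and S\'os in~\cite{STS}. This paper is about $H=K_4$, where the first result was obtained by Szemer\'edi~\cite{Sz} in 1972.

\begin{theorem}\label{szem}
For each $\eta>0$ there is an $\alpha>0$ such that $K_4$-free graphs on $n$ vertices with independence number at most $\alpha n$ have fewer than
$(\frac18+\eta)n^2$ edges.
\end{theorem}

A geometric construction of Bollob\'as and Erd\H{o}s~\cite{BE} shows that $1/8$ cannot be lowered. Fox, Loh and Zhao~\cite{FLZ} found that $\eta$ depends linearly on
$\alpha$. They obtained $\eta=10^{10}\alpha$ without the Regularity lemma, and $\eta=3\alpha/2$ for small $\alpha$ with it. For fixed small $\alpha$ they also
constructed examples with $n^2/8+(\alpha-\alpha^2-o(1))n^2/2$ edges. L\"uders and Reiher~\cite{LR} proved the matching upper bound for all sufficiently small $\alpha$, as part of
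a theorem on cliques of every size. Their argument relies on the Regularity lemma. Csaba~\cite{Cs} replaced it by a lemma on large one-sided quasi-random pairs, and arrived at
the following explicit statement.

\begin{theorem}\label{csaba}
Let $\nu=1/500$ and $N=\exp(10\log(1/\nu)/\nu)=500^{5000}$. A graph $G$ on $n\ge N$ vertices contains a $K_4$ whenever $\alpha=\alpha(G)/n\le 1/N$ and
$$e(G)>\frac{n^2+n}{8}+(\alpha-\alpha^2)\frac{n^2}{2}.$$
\end{theorem}

Our aim is to give a simpler proof of this result. The argument also covers a much wider range of $\alpha$, and needs neither the term $n/8$ nor a separate assumption on $n$.
Thus Theorem~\ref{csaba} is contained in the following.

\begin{theorem}\label{main}
Let $G$ be a graph on $n$ vertices with $\alpha=\alpha(G)/n\le 10^{-8}$. If
$$e(G)>\frac{n^2}{8}+(\alpha-\alpha^2)\frac{n^2}{2},$$
then $G$ contains a $K_4$.
\end{theorem}

We split the vertex set into two parts that induce no $C_3$ and no $C_5$, and then add up the degrees in each part. The main new ingredient is Lemma~\ref{key}, which chooses
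four vertices whose neighborhoods have a large intersection and a union of size at least $0.468n$. The two parts are defined directly from this intersection. No exceptional vertices
have to be redistributed, we need not show that the parts have nearly equal size, and the final count does not modify the graph.

Much of the framework comes from earlier work. Finding a bipartition first and counting afterwards is the strategy of~\cite{FLZ}, \cite{LR} and~\cite{Cs}. The minimum degree reduction,
the use of short odd cycles, and the target bound for the degree sum of one part are due to L\"uders and Reiher~\cite{LR}. Lemma~\ref{odd} is due to Shearer~\cite{Sh}.
Lemma~\ref{key} takes the place of the key lemma of~\cite{Cs}, which also shrinks one set while collecting vertices that are sparsely joined to it. Its proof is related in spirit to
dependent random choice~\cite{FS} and to the Kleitman-Winston method (see~\cite{Sa}).

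Section~\ref{tools} contains the tools, and Section~\ref{proof} the proof of Theorem~\ref{main}. Everything we use is proved here. The constant $10^{-8}$ has not been optimized.

\section{Notation and tools}\label{tools}

We write $N(v)$ for the neighborhood of a vertex $v$ and $\deg(v)$ for its size. For a vertex set $S$ we let $\deg(v,S)=|N(v)\cap S|$; here $v$ may belong to $S$.
The subgraph induced by $S$ is $G[S]$, and $e(G)$, $\delta(G)$ and $\alpha(G)$ are the number of edges, the minimum degree and the independence number of $G$.

From now on $G=(V,E)$ is a $K_4$-free graph on $n$ vertices, and $m>0$ is a number with $\alpha(G)\le m$. So every set of more than $m$ vertices spans an edge.
Parts (a) and (b) below are standard, see for example~\cite[Section 2]{FLZ}. Part (c) is a count around an odd cycle, of the kind familiar from the Andr\'asfai-Erd\H{o}s-S\'os
theorem~\cite{AES}.

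\begin{obs}\label{basic}
Let $S\subseteq V$.
\begin{enumerate}[(a)]
\item Two adjacent vertices have at most $m$ common neighbors.
\item If $uv\in E$, then $\deg(u,S)+\deg(v,S)\le |S|+m$. In particular, the vertices with more than $(|S|+m)/2$ neighbors in $S$ form an independent set.
\item If $C$ is a cycle of length $2k+1$, then $\sum_{v\in V(C)}\deg(v,S)\le k|S|+(2k+1)m$.
\end{enumerate}
\end{obs}

\noindent {\bf Proof:} The common neighborhood of an edge is independent, as $G$ is $K_4$-free. This gives (a), and (b) follows by inclusion-exclusion.
For (c), suppose that $w\in S$ is adjacent to both ends of exactly $c_w$ edges of $C$. After we discard one end of each such edge, the remaining neighbors of $w$ on $C$ are pairwise
non-consecutive, so there are at most $k$ of them. Thus $w$ has at most $k+c_w$ neighbors on $C$. Now sum over $w\in S$, and note that $\sum_{w\in S} c_w\le (2k+1)m$ by (a). \qedf

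\medskip

Call a vertex $v$ {\it $S$-heavy} if $\deg(v,S)>\frac25|S|+m$. The cases $k=1,2$ of (c) give the following.

\begin{cor}\label{heavy}
For every $S\subseteq V$, the subgraph induced by the $S$-heavy vertices contains no $C_3$ and no $C_5$.
\end{cor}

\subsection{Passing to large minimum degree}

\begin{claim}\label{mindeg}
Suppose that $n\ge 10^8m$ and $e(G)>n^2/8+m(n-m)/2$. Then $G$ has an induced subgraph $G_1$ on $n_1\ge 10^4m$ vertices with $\delta(G_1)\ge n_1/4$ and
$e(G_1)>n_1^2/8+m(n_1-m)/2$.
\end{claim}

\noindent {\bf Proof:} Let $G_1$ be an induced subgraph whose order $n_1$ is least possible subject to
\begin{equation}\label{minimal}
e(G_1)>\frac{n_1^2}{8}+\frac{m(n-m)}{2}.
\end{equation}
Deleting any vertex destroys this inequality, so $\delta(G_1)>(n_1^2-(n_1-1)^2)/8$. This says that $4\delta(G_1)>n_1-1/2$, and $4\delta(G_1)\ge n_1$ follows by integrality.
Comparing (\ref{minimal}) with $e(G_1)\le n_1^2/2$ we get $n_1^2>\frac43m(n-m)\ge mn\ge 10^8m^2$. The last assertion follows from (\ref{minimal}) and $n\ge n_1$. \qedf

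\subsection{Finding a large sparse pair}

In the next lemma $Y$ is the intersection and $U$ is the union of $i$ neighborhoods. The two sets need not be disjoint.

\begin{lemma}\label{key}
Suppose that $\delta(G)\ge n/4$ and $n>20m$. For every integer $i\ge 0$ there are sets $Y,U\subseteq V$ such that
$$|Y|\ge \frac{n}{5^i},\qquad |U|\ge \left(1-2^{-i}\right)\left(\frac n2-m\right),\qquad \text{and}\qquad \deg(y,U)\le im\ \text{ for all } y\in Y.$$
\end{lemma}

\noindent {\bf Proof:} For $i=0$ take $Y=V$ and $U=\emptyset$. Given $Y$ and $U$ for some $i$, let $Z$ be the set of vertices with at least $|Y|/5$ neighbors in $Y$. Then
$$|Y|\,\frac n4\le \sum_{y\in Y}\deg(y)=\sum_{v\in V}\deg(v,Y)\le |Z|\,|Y|+n\,\frac{|Y|}{5},$$
so $|Z|\ge n/20>m$. Hence $Z$ is not independent, and by Observation~\ref{basic}(b) some $z\in Z$ has $\deg(z,U)\le (|U|+m)/2$. We show that
$$Y'=Y\cap N(z)\qquad\text{and}\qquad U'=U\cup N(z)$$
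work for $i+1$. We have $|Y'|\ge |Y|/5$ because $z\in Z$. Next,
$$|U'|\ge |U|+\frac n4-\frac{|U|+m}{2}=\frac12|U|+\frac12\left(\frac n2-m\right)\ge \left(1-2^{-i-1}\right)\left(\frac n2-m\right).$$
Finally, each $y\in Y'$ is adjacent to $z$, so it has at most $m$ neighbors in $N(z)$ by Observation~\ref{basic}(a). Therefore $\deg(y,U')\le (i+1)m$. \qedf

\section{Proof of the main theorem}\label{proof}

A counterexample to Theorem~\ref{main} satisfies the hypotheses of Claim~\ref{mindeg} with $m=\alpha n$. The subgraph $G_1$ given by the claim is again $K_4$-free, and
$\alpha(G_1)\le m$. It is therefore enough to assume that
$$\delta(G)\ge n/4\qquad\text{and}\qquad m\le 10^{-4}n,$$
and to prove that $e(G)\le n^2/8+m(n-m)/2$.

\medskip

\noindent {\bf Step 1.} We define the partition. Apply Lemma~\ref{key} with $i=4$, and let $W=V-U$. Then
\begin{equation}\label{YU}
|Y|\ge \frac{n}{625}\ge 16m,\qquad |U|\ge 0.468n,\qquad \deg(y,W)\ge \frac n4-4m\ \text{ for all } y\in Y.
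\end{equation}
Set
$$X=\{v\in V:\ \deg(v,Y)>m\},\qquad A=\{v\in V:\ \deg(v,X)>m\},\qquad B=V-A.$$

\medskip

\noindent {\bf Step 2.} We show that neither $G[A]$ nor $G[B]$ contains a $C_3$ or a $C_5$. By Corollary~\ref{heavy} this follows from the next two claims.

\begin{claim}\label{Aheavy}
Every vertex of $A$ is $W$-heavy.
\end{claim}

\noindent {\bf Proof:} A vertex $x\in X$ has more than $m$ neighbors in $Y$, so it forms a triangle with two vertices of $Y$. By Observation~\ref{basic}(c) and (\ref{YU}),
$$\deg(x,W)\le |W|+3m-2\left(\frac n4-4m\right)=\frac n2-|U|+11m.$$
Since $\deg(x)\ge n/4$, we get $\deg(x,U)\ge |U|-n/4-11m$ for every $x\in X$. In the same way, a vertex $v\in A$ forms a triangle with two vertices of $X$, and so
$$\deg(v,U)\le |U|+3m-2\left(|U|-\frac n4-11m\right)=\frac n2-|U|+25m.$$
Hence $\deg(v,W)\ge |U|-n/4-25m>0.215n$. On the other hand, $|W|\le 0.532n$ gives $\frac25|W|+m<0.213n$. \qedf

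\begin{claim}\label{Bheavy}
Every vertex of $B$ is $(V-X)$-heavy.
\end{claim}

\noindent {\bf Proof:} Consider the sum $\sum_{v\in V}\deg(v,Y)$, which is at least $|Y|n/4$. A vertex outside $X$ contributes at most $m\le |Y|/16$. By Observation~\ref{basic}(b),
all but at most $m$ vertices of $X$ contribute at most $(|Y|+m)/2\le 17|Y|/32$, and the others contribute at most $|Y|$ each. Dividing by $|Y|$ we obtain
$$\frac n4\le \frac{n-|X|}{16}+\frac{17}{32}|X|+m,$$
that is, $|X|\ge \frac25n-\frac{32}{15}m>0.39n$. So $\frac25|V-X|+m<0.245n$, whereas each $v\in B$ satisfies $\deg(v,V-X)\ge n/4-m>0.249n$. \qedf

\medskip

The edges inside the parts will be handled by the following lemma. It is the odd girth 7 case of a theorem of Shearer~\cite{Sh}; the version that also forbids $C_7$ is used
in~\cite{LR} and~\cite{Cs}. We include a greedy proof for completeness, with no claim of novelty.

\begin{lemma}\label{odd}
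If a graph $F$ contains no $C_3$ and no $C_5$, then $e(F)\le \alpha(F)^2$.
\end{lemma}

\noindent {\bf Proof:} We use induction on the order of $F$, and may assume that $F$ has an edge. Let $t=\alpha(F)$, let $v$ be a vertex of maximum degree $\Delta$, and put $S=N(v)$ and
$T=\bigcup_{s\in S}N(s)$. An edge inside $S$ or $T$ would give a closed walk of length 3 or 5, and hence a $C_3$ or a $C_5$. So both sets are independent, and have size at most $t$.
Let $F'=F-(S\cup T)$. No edge joins $S$ to $F'$, so $\alpha(F')\le t-\Delta$. Every edge of $F$ that is not in $F'$ has an end in $T$. Therefore
$$e(F)\le \Delta t+(t-\Delta)^2=t^2-\Delta(t-\Delta)\le t^2,$$
as required. \qedf

\medskip

\noindent {\bf Step 3.} We count the edges. Let $a=|A|$ and $b=|B|$. As both parts are triangle-free, a vertex has at most $m$ neighbors in its own part. It thus has at least
$n/4-m\ge 5m$ neighbors in the other part. In particular both parts are non-empty, and $a,b\ge 5m$.

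\begin{claim}\label{count}
Each of the sums $\sum_{v\in A}\deg(v)$ and $\sum_{v\in B}\deg(v)$ is at most $(ab+mn-m^2)/2$.
\end{claim}

\noindent {\bf Proof:} We use only that the parts contain no $C_3$ or $C_5$, so by symmetry it suffices to treat $A$. Let $I$ be the set of isolated vertices of $G[A]$, let
$F=G[A-I]$, and let $t=\alpha(F)$. Then $|I|+t\le m$, and Lemma~\ref{odd} gives $e(G[A])=e(F)\le t^2\le tm$.

Define the {\it excess} of a vertex $v\in A$ to be $\deg(v,B)-(b+m)/2$. A vertex of $I$ has excess at most $(b-m)/2$. A vertex $v$ of $F$ has a neighbor $u\in A$, so
Observation~\ref{basic}(b) gives $\deg(v,B)\le b+m-\deg(u,B)\le b-2m$. The excess of $v$ is therefore at most the non-negative number $(b-m)/2-2m$. Moreover, the vertices of positive
excess form an independent set, again by Observation~\ref{basic}(b), so at most $t$ of them lie in $F$. Altogether,
\begin{align*}
\sum_{v\in A}\deg(v)&=\sum_{v\in A}\deg(v,B)+2e(G[A])\\
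&\le a\,\frac{b+m}{2}+|I|\,\frac{b-m}{2}+t\left(\frac{b-m}{2}-2m\right)+2tm\\
&\le a\,\frac{b+m}{2}+m\,\frac{b-m}{2}=\frac{ab+mn-m^2}{2},
\end{align*}
which is the stated bound. \qedf

\medskip

The two sums in Claim~\ref{count} add up to $2e(G)$, and $ab\le n^2/4$. Hence
$$e(G)\le \frac{ab+mn-m^2}{2}\le \frac{n^2}{8}+\frac{m(n-m)}{2},$$
and Theorem~\ref{main} is proved. \qedf

\end{document}
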